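\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{sthm}{Theorem}[section]
\newtheorem{slem}[sthm]{Lemma}
\newtheorem{sclaim}[sthm]{Claim}
\newenvironment{proof}{\noindent\emph{Proof.}\enspace}{\hfill$\square$\medskip}

\newcommand{\re}{{\upharpoonright}}
\newcommand{\ee}{{\mathfrak e}}
\newcommand{\vv}{{\mathfrak v}}
\newcommand{\const}{{\mathrm{const}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Constant prediction over finite alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Brendle and Shelah proved that the $k$--constant prediction number
$\vv_n^\const(k)$ and its dual $\ee_n^\const(k)$ do not depend on the size
$n\geq 2$ of the finite alphabet. We give a shorter proof, in which the
required predictor is read off from a single set of words, pruned $k$ times.
By a separate argument we show that $\vv_n^\const$ and $\ee_n^\const$ do not
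depend on $n$ either. This answers a question of Kamo.
\end{abstract}

\section*{Introduction}

In the theory of evasion and prediction, which goes back to Blass~\cite{Bl94},
one tries to guess each value of a real from the values before it. We are
concerned with Kamo's version~\cite{Ka00}, where correct guesses must occur
with bounded gaps, and with the role of the alphabet in it.

Let $2\leq n<\omega$ and $1\leq k<\omega$. A {\it predictor} over $n$ is a map
$\pi:n^{<\omega}\to n$. It {\it hits} a finite or infinite sequence $x$ at the
place $i$ if $\pi(x\re i)=x(i)$, and {\it misses} it there otherwise. For
$x\in n^\omega$, we say that $\pi$
\begin{itemize}
\item {\it $k$--constantly predicts} $x$ if all but finitely many of the
  intervals $[t,t+k)$ contain a hit;
\item {\it weakly $k$--constantly predicts} $x$ if all but finitely many of
  the intervals $[mk,(m+1)k)$ contain a hit;
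\item {\it constantly predicts} $x$ if it $k$--constantly predicts $x$ for
  some $k$.
\end{itemize}
Each notion has a {\it prediction number}, the least number of predictors
which between them predict all of $n^\omega$, and an {\it evasion number}, the
least size of a subset of $n^\omega$ whose members are not all predicted by
one predictor. In the order above, the prediction numbers are written
$\vv_n^\const(k)$, $\bar\vv_n^\const(k)$, $\vv_n^\const$, and the evasion
numbers $\ee_n^\const(k)$, $\bar\ee_n^\const(k)$, $\ee_n^\const$.

The main $ZFC$ theorem of Brendle and Shelah~\cite[Theorems 1.1 and 1.4]{BS03},
credited there to Shelah, reduces $k$--constant prediction over $n$ to weak
$k$--constant prediction of finitely many binary reals. It follows that
$\bar\vv_n^\const(k)=\vv_n^\const(k)=\vv_2^\const(k)$, and dually. The original
proof, the only one we know of, attaches to each word a set of candidate
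extensions for every distance $i\leq k$, each inherited from a different
initial segment. Its predictor finds the least $i$ with fewer than $2^i$
candidates and takes a vote among these. One then follows both the number of
candidates and the changing distance along a run of misses.

In Section~\ref{sec1} we prove the same reduction without this apparatus.
We keep the binary coding of~\cite{BS03}, and the diagonal argument in
Claim~\ref{claim} is that of~\cite[Claim 1.2]{BS03}. The simplification lies
in the predictor and its verification. We repeatedly delete the non--splitting
nodes from one set of words and guess the successor which survives longest.
Correctness then comes down to the implication $(\star)$ below, which is
immediate from the definitions. Guessing so as to maximize a rank of this kind
is the idea of Littlestone's Standard Optimal Algorithm in online
learning~\cite{Li88}; see~\cite{DSBS15} for larger alphabets. No result of any
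of these papers is assumed.

The work of Brendle and Shelah was prompted by the following.

\bigskip
\noindent{\bf Question.} (Kamo, see~\cite[Introduction]{BS03})
{\it Does $\vv_n^\const$ have the same value for all finite $n\geq 2$?}
\bigskip

\noindent Their theorem does not settle this, because $\vv_2^\const$ can lie
below every $\vv_2^\const(k)$ \cite[Theorem 2.2]{BS03}. Section~\ref{sec2},
which is not needed for the main proof, gives a positive answer. We are not
aware of an earlier one. In particular, the invariants $\sup_n\vv_n^\const$ and
$\min_n\ee_n^\const$ considered by Cardona and Repick\'y~\cite{CR25} equal
$\vv_2^\const$ and $\ee_2^\const$.

Juxtaposition denotes concatenation, and ``almost all'' means all but finitely
many.

\section{The reduction to two letters}
\label{sec1}

Let $G$ be the finite set of all maps $g:n^k\to\{0,1\}^k$. For $g\in G$, $j<k$
and $y\in n^\omega$, form $y^{g,j}\in 2^\omega$ as follows: drop the first $j$
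letters of $y$, cut the rest into blocks of length $k$, and replace each block
$u$ by $g(u)$. The same rule defines $\sigma^{g,j}$ for a finite word $\sigma$
with $|\sigma|\equiv j \pmod k$.

\begin{sthm}[Brendle and Shelah] \label{reduction}
For each family $\bar\pi=\la\pi^{g,j};\;(g,j)\in G\times k\ra$ of predictors
over $2$ there is a predictor $\psi_{\bar\pi}$ over $n$ with the following
property. If $y\in n^\omega$ and every $\pi^{g,j}$ weakly $k$--constantly
predicts $y^{g,j}$, then $\psi_{\bar\pi}$ $k$--constantly predicts $y$.
\end{sthm}

\begin{proof}
Let $T_0$ be the set of all $\tau\in n^{<\omega}$ of length at least $k$ such
that, for $j=|\tau|\bmod k$ and every $g\in G$, the predictor $\pi^{g,j}$ hits
$\tau^{g,j}$ somewhere in its last block. As $G\times k$ is finite, the
hypothesis on $y$ says that $y\re t\in T_0$ for almost all $t$. Put
\[ T_{i+1}=\{\sigma\in T_i;\;\sigma a\in T_i
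   \mbox{ for at least two letters } a<n\}. \]

\begin{sclaim} \label{claim}
$T_k=\emptyset$.
\end{sclaim}

\begin{proof}
By induction on $i$, a word in $T_i$ has at least $2^i$ extensions by $i$
letters in $T_0$. So if $\sigma\in T_k$, some $g\in G$ maps
$U=\{u\in n^k;\;\sigma u\in T_0\}$ onto $\{0,1\}^k$. Let $j=|\sigma|\bmod k$.
Extend $\sigma^{g,j}$ by $k$ digits, each time contradicting the guess of
$\pi^{g,j}$. These digits form $g(u)$ for some $u\in U$. Then $\pi^{g,j}$ has
no hit in the last block of $(\sigma u)^{g,j}=\sigma^{g,j}g(u)$, contrary to
$\sigma u\in T_0$.
\end{proof}

Let $\psi_{\bar\pi}(\sigma)$ be the least letter $a$ for which $\sigma a$ lies
in as many of the sets $T_0\supseteq\dots\supseteq T_k$ as possible. Thus
$\sigma a\in T_i$ whenever some $\sigma b$ is in $T_i$, and so
\[ \mbox{if } \sigma,\sigma b\in T_i \mbox{ and } b\neq\psi_{\bar\pi}(\sigma),
   \mbox{ then } \sigma\in T_{i+1}. \tag{$\star$} \]
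For large $t$, the $k+1$ words $y\re t,\dots,y\re(t+k)$ lie in $T_0$. Suppose
$\psi_{\bar\pi}$ misses $y$ throughout $[t,t+k)$. By $(\star)$, the first $k$
of these words lie in $T_1$, hence the first $k-1$ lie in $T_2$, and so on.
Finally $y\re t\in T_k$, which contradicts the claim.
\end{proof}

The cardinal equalities follow as in~\cite{BS03}. We use two routine facts,
valid for all three notions of prediction.

First, the prediction and evasion numbers are infinite. Finitely many
predictors are all evaded by a real which contradicts them in turn on longer
and longer intervals. Finitely many reals are told apart by their initial
segments of some length, so one predictor hits them all from there on.

Second, as $n$ grows, the prediction numbers cannot decrease and the evasion
numbers cannot increase. Indeed, a predictor can be restricted to a smaller
alphabet, with guesses outside it replaced by $0$, without losing any hits on
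reals over that alphabet.

\begin{sthm}[Brendle and Shelah] \label{main}
For $2\leq n<\omega$ and $1\leq k<\omega$,
\[ \bar\vv_n^\const(k)=\vv_n^\const(k)=\vv_2^\const(k)
   \quad\mbox{and}\quad
   \bar\ee_n^\const(k)=\ee_n^\const(k)=\ee_2^\const(k). \]
\end{sthm}

\begin{proof}
Let $\Pi$ witness $\bar\vv_2^\const(k)$. By Theorem~\ref{reduction}, each real
in $n^\omega$ is $k$--constantly predicted by some $\psi_{\bar\pi}$ with
$\bar\pi\in\Pi^{G\times k}$, and there are at most $|\Pi|$ such predictors.
Hence
\[ \vv_n^\const(k)\leq\bar\vv_2^\const(k)\leq\bar\vv_n^\const(k)
   \leq\vv_n^\const(k). \]
If $F\subseteq n^\omega$ has size less than $\bar\ee_2^\const(k)$, so does
$\{y^{g,j};\;y\in F,\ g\in G,\ j<k\}$. Some $\pi$ therefore weakly
$k$--constantly predicts every member of this set. Taking all $\pi^{g,j}$ equal
to $\pi$, we obtain one $\psi_{\bar\pi}$ which $k$--constantly predicts every
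member of $F$. Hence
\[ \ee_n^\const(k)\geq\bar\ee_2^\const(k)\geq\bar\ee_n^\const(k)
   \geq\ee_n^\const(k). \]
So both chains consist of equalities, for every $n$ including $n=2$.
\end{proof}

\section{Prediction along the hits of a predictor}
\label{sec2}

When the bound on the gaps is allowed to grow, two predictors can be used in
succession. Brendle~\cite{Br95} does this for Blass's notion of prediction,
applying the second predictor along the set of places where the first one
operates. In our setting the relevant set depends on the real. This does no
harm, since its part below $i$ is known by the time place $i$ is guessed.

View a sequence over the alphabet $n\times n$ as a pair $(x,z)$ of sequences
over $n$ of the same finite or infinite length. For a predictor $\pi$ over $n$,
let $z_{\pi,x}$ be the subsequence of $z$ taken at the places where $\pi$ hits
$x$. Given a second predictor $\rho$ over $n$, define a predictor over
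$n\times n$ by
\[ (\pi*\rho)(\sigma,\tau)=\bigl(\pi(\sigma),\,\rho(\tau_{\pi,\sigma})\bigr). \]

\begin{slem} \label{compose}
Let $x,z\in n^\omega$. If $\pi$ $k$--constantly predicts $x$ and $\rho$
$\ell$--constantly predicts $z_{\pi,x}$, then $\pi*\rho$ $k\ell$--constantly
predicts $(x,z)$.
\end{slem}

\begin{proof}
Let $h_0<h_1<\cdots$ be the places where $\pi$ hits $x$, so that
$z_{\pi,x}(m)=z(h_m)$. The guess of $\pi*\rho$ at $h_m$ is
$\bigl(x(h_m),\rho(z_{\pi,x}\re m)\bigr)$. It is correct whenever $\rho$ hits
$z_{\pi,x}$ at $m$. For large $t$, the interval $[t,t+k\ell)$ contains $\ell$
consecutive terms $h_m,\dots,h_{m+\ell-1}$, where $m$ tends to infinity with
$t$. For large $m$, $\rho$ hits $z_{\pi,x}$ at one of $m,\dots,m+\ell-1$.
\end{proof}

\begin{sthm} \label{kamo}
$\vv_n^\const=\vv_2^\const$ and $\ee_n^\const=\ee_2^\const$ whenever
$2\leq n<\omega$.
\end{sthm}

\begin{proof}
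Let $\Pi$ witness $\vv_n^\const$. Given $x,z\in n^\omega$, choose $\pi\in\Pi$
constantly predicting $x$, and then $\rho\in\Pi$ constantly predicting the
infinite sequence $z_{\pi,x}$. By Lemma~\ref{compose}, $\pi*\rho$ constantly
predicts $(x,z)$. Thus $\vv_{n\cdot n}^\const\leq|\Pi\times\Pi|=\vv_n^\const$.

Now let $F$ be a set of fewer than $\ee_n^\const$ pairs $(x,z)$. Choose $\pi$
constantly predicting all their first coordinates, and then $\rho$ constantly
predicting $z_{\pi,x}$ for all $(x,z)\in F$. By the lemma, $\pi*\rho$
constantly predicts every member of $F$. Thus
$\ee_{n\cdot n}^\const\geq\ee_n^\const$.

Apply these inequalities to $n=2,4,16,\dots$ in turn. Monotonicity in $n$ gives
the theorem.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bl94} A. Blass, {\it Cardinal characteristics and the product of
countably many infinite cyclic groups}, J. Algebra 169 (1994), 512--540.

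\bibitem{Br95} J. Brendle, {\it Evasion and prediction --- the Specker
phenomenon and Gross spaces}, Forum Math. 7 (1995), 513--541.

\bibitem{BS03} J. Brendle and S. Shelah, {\it Evasion and prediction IV},
Arch. Math. Logic 42 (2003), 349--360. Statement numbers refer to
arXiv:math/0103153.

\bibitem{CR25} M. A. Cardona and M. Repick\'y, {\it Constant prediction and
evasion number, I: Generalization and variants}, arXiv:2507.11339 (2025).

\bibitem{DSBS15} A. Daniely, S. Sabato, S. Ben-David and S. Shalev-Shwartz,
{\it Multiclass learnability and the ERM principle}, J. Mach. Learn. Res. 16
(2015), 2377--2404.

\bibitem{Ka00} S. Kamo, {\it Cardinal invariants associated with predictors},
in: Logic Colloquium '98, Lecture Notes in Logic 13 (2000), 280--295.

\bibitem{Li88} N. Littlestone, {\it Learning quickly when irrelevant attributes
abound: a new linear-threshold algorithm}, Machine Learning 2 (1988), 285--318.

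\end{thebibliography}

\end{document}
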